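\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{latexsym,amssymb,amsmath}

\newenvironment{proof}{\noindent{\textbf{Proof:}}\rm}{\hfill$\Box$\par\medskip}
\newtheorem{Theo}{Theorem}
\newtheorem{Lem}{Lemma}
\newcommand{\opt}{\mathrm{opt}}

\begin{document}

\title{Min-sum Point Movement for Covering Circular Regions\\ in Near-Linear Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider moving $n$ points in a disk to the vertices of an inscribed regular $n$-gon, whose rotation is free, so that the total Euclidean distance traveled is minimum. The complexity of this min-sum problem was left open by Chen, Tan, Wang, and Wu. We solve it deterministically within a factor $1+\epsilon$ in $O(n\log^7 n+n\log^4(1/\epsilon))$ time on a real RAM. On a Turing machine, we obtain any number of bits of the optimum in time polynomial in that number and in the input length. Previously, even a $3$-approximation took $O(n^2)$ time. Our results rest on the fact that one additively weighted Voronoi diagram of the points gives the optimal matchings for all rotations at once. In particular, the matching changes at most $n-1$ times while the polygon turns by $2\pi/n$. Along the way we obtain an exact $O(n\log^7 n)$ time algorithm for minimum weight Euclidean matching between $n$ points on a circle and $n$ points inside it, in general position. We also solve the case of distinct points on the boundary exactly in $O(n\log n)$ time, down from $O(n^2)$.
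\end{abstract}

\section{Introduction}

Suppose that $n$ points in a disk must be spread evenly over its boundary with the least total movement. Two things have to be chosen: a rotation of the regular $n$-gon, and a matching of the points to its vertices. The best matching depends on the rotation, and the total distance is not a convex function of the rotation. In this paper we show that the dependence is nevertheless very simple, and that both choices can be made in near-linear time.

\subsection{Problem Definitions}

Let $C$ be the closed unit disk in the complex plane, with boundary $\partial C$, and write $|pq|$ for the distance between $p$ and $q$. The input is a collection $S$ of $n\ge3$ points of $C$, called {\em sensors}. Put $\ell=2\pi/n$, and let $P(t)$ be the regular $n$-gon with vertices $P_j(t)=e^{\mathrm{i}(t+j\ell)}$, $0\le j<n$. An {\em assignment} $\sigma$ gives each sensor $A$ a {\em goal} $\sigma(A)\in\partial C$, and its cost is $\sum_A|A\sigma(A)|$. Let $\Delta(t)$ be the least cost of a matching of the sensors to the vertices of $P(t)$. The {\em min-sum problem} asks for a rotation and a matching of cost $\Delta_C=\min_t\Delta(t)$. In its {\em fixed version}, $n$ distinct goals on $\partial C$ are prescribed, not necessarily evenly spaced. In its {\em boundary case}, all sensors lie on $\partial C$.

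Except in Theorem~\ref{theo:bit}, we work on a real RAM on which trigonometric functions, their inverses, and roots of polynomials of bounded degree take constant time. The floor function is not used.

\subsection{Applications in Wireless Sensor Networks}

Barrier coverage \cite{KLA} guards a region by making sure that anyone who crosses its border is detected. For a circular region and identical sensors on the border, even spacing needs the smallest sensing range. If the sensors start at arbitrary places in the region and spend energy in proportion to the distance they travel, then $\Delta_C$ is the least total energy needed to set up such a barrier \cite{Bha}. The same objective has been studied for distributed robots that move along a circle \cite{Mai}.

\subsection{Previous Work and Our Results}

The problem is due to Bhattacharya {\em et al.}~\cite{Bha}, who gave a $(1+\pi)$-approximation in $O(n^2)$ time and a much slower approximation scheme based on trying many rotations. Tan and Wu \cite{TW} solved the boundary case in $O(n^4)$ time. Chen, Tan, Wang, and Wu \cite{CTWW} reduced this to $O(n^2)$ and derived a $3$-approximation for the general case with the same time bound. They solved the min-max analogue in $O(n\log^3n)$ time, but left open whether the min-sum problem is NP-hard. We know of no earlier algorithm that is polynomial in $n$ and $\log(1/\epsilon)$.

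One obstacle is that an assignment problem with one parameter can have $n^{\Omega(\log n)}$ different optimal matchings \cite{HY}. For {\em squared} distances and arbitrary planar point sets, Bhattacharjee, Campbell, and Shome \cite{BCS} recently showed that $n(n-1)$ matchings suffice for a full turn, which gives an $O(n^5)$ time alignment algorithm. Their argument uses the bilinear form of that cost, which Euclidean distances do not have.

We prove the following results.
\begin{itemize}
\item One vector of dual weights certifies the optimal matchings for all rotations, and the matching changes at most $n-1$ times per period (Theorem~\ref{theo:structure}).
\item The fixed version in general position can be solved exactly in $O(n\log^7n)$ time (Theorem~\ref{theo:fixed}). For comparison, the general planar matching algorithms of \cite{Kap} and \cite{Sha} take roughly $n^2$ time for real coordinates and roughly $n^{3/2}$ time on a polynomial size grid, respectively.
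\item The min-sum problem can be solved within a factor $1+\epsilon$ in $O(n\log^7n+n\log^4(1/\epsilon))$ time, for every input (Theorem~\ref{theo:main}). This is our main result.
\item Additive error $\epsilon$ can be achieved with a number of bit operations polynomial in the input length and $\log(1/\epsilon)$ (Theorem~\ref{theo:bit}). So, unless $\mathrm{P}=\mathrm{NP}$, the problem is not NP-hard even with an exponentially small gap.
\item The boundary case with distinct sensors can be solved exactly in $O(n\log n)$ time (Theorem~\ref{theo:boundary}).
\end{itemize}
As in the Fermat--Weber problem, $\Delta_C$ is the minimum of a sum of square roots, which is why a precision parameter appears. We make no claim about the bit complexity of comparing $\Delta_C$ exactly with a given number.

Section~\ref{sec:structure} describes the optimal matchings. Sections~\ref{sec:fixed}, \ref{sec:general}, and \ref{sec:boundary} treat the fixed version, the general version, and the boundary case.

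\section{The Structure of the Optimal Matchings}\label{sec:structure}

In this section the sensors are distinct. Given a real weight $u_A$ for each sensor, let
\[
\varphi_u(x)=\min_{A\in S}\,(|Ax|-u_A),\qquad x\in\partial C .
\]
A sensor {\em owns} $x$ if it attains this minimum, and its {\em cell} is the set of points that it owns. Every assignment $\sigma$ satisfies
\begin{equation}\label{eq:dual}
\sum_A|A\sigma(A)|\ \ge\ \sum_Au_A+\sum_A\varphi_u(\sigma(A)),
\end{equation}
with equality if and only if every sensor owns its goal. In that case we call $\sigma$ {\em tight}. The right side depends only on the multiset of goals. Hence, if some assignment is tight, then the optimal assignments to its multiset of goals are exactly the tight ones.

\begin{Lem}\label{lem:abab}
Let $A\neq B$ be sensors. The function $h(x)=|Ax|-|Bx|$ on $\partial C$ has nonzero derivative off the line $AB$, and it takes every value at most twice. For no choice of weights are there four distinct points $x_1,x_2,x_3,x_4$ in cyclic order such that $A$ owns $x_1,x_3$ and $B$ owns $x_2,x_4$.
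\end{Lem}
\begin{proof}
Let $x$ be off the line $AB$. The unit vectors in the directions $x-A$ and $x-B$ are different, and both point out of $C$ at $x$. So their tangential components are different, that is, $h'(x)\ne0$. Thus $h$ is strictly monotone on each of the two arcs cut out by the line, and it has only one local maximum. Four points as in the statement would satisfy $h(x_1),h(x_3)\le u_A-u_B\le h(x_2),h(x_4)$. This would give a local maximum in each of the two open arcs between $x_1$ and $x_3$.
\end{proof}

There are weights for which every cell has length $\ell$. This is the usual duality for semi-discrete transport (cf.~\cite{AHA}), and we recall the argument. The function
\begin{equation}\label{eq:F}
F(u)=\sum_Au_A+\frac1\ell\int_{\partial C}\varphi_u
\end{equation}
is concave and is unchanged when a constant is added to all weights. If $\max_Au_A=0$, then $F(u)\le\sum_Au_A+2n$. So $F$ attains its maximum. Only finitely many points have several owners, and hence $\partial F/\partial u_A$ equals $1$ minus $1/\ell$ times the length of the cell of $A$. Thus a maximizer has the desired property. We call these weights {\em balanced}. A point with several owners under them is a {\em breakpoint}.

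\begin{Theo}\label{theo:structure}
Under balanced weights the following hold.
\begin{enumerate}
\item[(a)] For every $t$, the optimal matchings to $P(t)$ are exactly the tight ones.
\item[(b)] There are at most $2n-2$ breakpoints.
\item[(c)] Apart from at most $n-1$ values of $t$ modulo $\ell$, the optimal matching to $P(t)$ is unique, and it does not change between consecutive exceptional values.
\end{enumerate}
\end{Theo}
\begin{proof}
(a) First let no vertex of $P(t)$ be a breakpoint, and suppose that a sensor $A$ owns two vertices. They divide $\partial C$ into two arcs whose lengths are multiples of $\ell$. By Lemma~\ref{lem:abab}, every other cell lies entirely in one of these arcs, and it has length $\ell$. So the length of the part of the cell of $A$ in either arc is a multiple of $\ell$. Both parts have positive length, because the two vertices are interior to the cell. Then the cell has length at least $2\ell$, a contradiction. Therefore each sensor owns exactly one vertex, and there is a unique tight matching. Cells are closed, so a tight matching also exists for the remaining values of $t$.

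(b) Suppose that the same sensor $A$ owns the points just before and just after a breakpoint $y$. By Lemma~\ref{lem:abab}, the cell of any other owner of $y$ would be $\{y\}$, which is impossible. So the owner changes at each breakpoint. The owners of the successive arcs form a cyclic sequence on $n$ symbols with no equal neighbors and no alternation $A,B,A,B$. Such a Davenport--Schinzel cycle has length at most $2n-2$ \cite{SA}.

(c) The exceptional values are those at which a vertex is a breakpoint. The matchings just before and just after such a value are different, so they differ at two or more vertices, and each of these vertices is at a breakpoint. Every breakpoint is passed by a vertex exactly once per period.
\end{proof}

The bound in (b) is attained when the sensors lie on a diameter, since every cell then meets both open semicircles. Our fast algorithms never compute the balanced weights. They use the following consequence of their existence.

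\begin{Lem}\label{lem:persist}
Let $T$ be an interval of length less than $\ell$. For $[t',t'']\subseteq T$, choose optimal matchings at $t'$ and $t''$, and let $J[t',t'']$ be the set of indices $j$ that receive different sensors in the two. Then every optimal matching at any $t\in(t',t'')$ agrees with both of them outside $J[t',t'']$. Moreover, $\sum|J[t',t'']|\le4n$ over any family of subintervals of positive length with disjoint interiors.
\end{Lem}
\begin{proof}
Suppose that $A$ owns $P_j(t')$ and $P_j(t'')$. If $B\ne A$ owned $P_j(t)$, then by Lemma~\ref{lem:abab} its cell would lie in the arc from $P_j(t')$ to $P_j(t'')$, which is too short. With Theorem~\ref{theo:structure}(a), this proves the first claim. If $j\in J[t',t'']$, then this closed arc contains a breakpoint. Each breakpoint lies in at most two such arcs.
\end{proof}

\section{The Fixed Version of the Min-sum Problem}\label{sec:fixed}

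Let the goals be $y_0,\ldots,y_{n-1}$ in counterclockwise order. Throughout this section we assume {\em general position}: the sensors are distinct and interior to $C$, and no goal is collinear with two sensors. Ties between costs are allowed.

\subsection{An Algorithm Overview}\label{sec:overview}

We begin with all sensors at one goal and spread them out gradually. The {\em load} of a point is the number of sensors assigned to it, and the current assignment is always optimal for its own loads.

The basic operation is a {\em shift}. We are given {\em nodes} $x_1,\ldots,x_k$ in counterclockwise order on $\partial C$, and an optimal assignment $\sigma$ to them, with loads $n_1,\ldots,n_k$. The {\em gap} from node $a$ to the next node has a label $s_a\in\{0,1\}$, and the {\em closing gap} from node $k$ to node $1$ has label $s_0=s_k=0$. We require that $n_a\ge1$ whenever $s_a=1$ or $s_{a-1}=0$. The shift finds an optimal assignment for the loads
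\[
n_a'=n_a-s_a+s_{a-1}.
\]
In other words, one unit of load crosses each gap labeled $1$. The point of the next lemma is that the time is nearly proportional to the number of nodes, however many sensors there are.

\begin{Lem}\label{lem:shift}
An assignment of $n$ sensors, with $O(n)$ possible nodes, can be stored in $O(n\log^3n)$ time so that a shift with $k$ nodes and loads at most $m$ takes $O(k\log^4n\,\log^2(m+1))$ amortized time.
\end{Lem}

Let us see how this solves the fixed version. For a power of two $m$, the {\em loads of level $m$} put $\min\{m,n-jm\}$ sensors at each goal $y_{jm}$. When $m\ge n$, all sensors are at $y_0$. When $m=1$, we have the required loads. To pass from level $2m$ to level $m<n$, we must transfer at most $m$ units from $y_{(j-1)m}$ to $y_{jm}$ for each odd $j$. We transfer one unit in all unfinished pairs at a time. This takes at most $m$ shifts with $\lceil n/m\rceil$ nodes each. The numbers of nodes therefore add up to at most $2n$ per level, and the total time is $O(n\log^7n)$.

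The rest of the section proves Lemma~\ref{lem:shift}. We model a shift as a flow problem, solve it with $O(k\log k)$ evaluations of arc costs, and then show how to evaluate one cost quickly.

\subsection{The Problem Modeling}

\begin{Lem}\label{lem:common}
There are weights $u$ under which both $\sigma$ and some assignment $\sigma'$ with the loads $n_a'$ are tight.
\end{Lem}
\begin{proof}
At node $a$, list a blue token if $s_{a-1}=1$, then $n_a$ pairs (red, blue), and omit the last blue token if $s_a=1$. This gives $n_a$ red and $n'_a$ blue tokens, and the colors alternate around the circle. Place the tokens in this order at distinct points of $\partial C$ within distance $\eta$ of their nodes.

Give two tokens to each sensor at the least total distance. By linear programming duality, there are weights under which each sensor owns both of its tokens. By Lemma~\ref{lem:abab}, the pairs of tokens do not cross. So an even number of tokens lies between the members of a pair, and each sensor gets one token of each color.

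Since no cell is empty, the weights differ by at most $2$, and we may take them in $[-2,0]$. Let $\eta\to0$ along a subsequence on which the pairing is fixed and the weights converge. The red and the blue tokens then give tight assignments with loads $n_a$ and $n_a'$. As $\sigma$ is optimal for the loads $n_a$, it is tight too.
\end{proof}

We fix these weights for the analysis and write $\varphi=\varphi_u$. Suppose that different sensors $A$ and $B$ own the nodes $x$ and $y$. Then
\begin{equation}\label{eq:disjoint}
\text{the segments $Ax$ and $By$ have no common point in the interior of $C$.}
\end{equation}
For $x=y$ this is general position. For $x\ne y$, ownership gives $|Ax|+|By|\le|Ay|+|Bx|$. By the triangle inequality, a common point would then also lie on $Ay$ and on $Bx$. It would therefore equal both $A$ and $B$.

Cut $C$ open along the segments $A\sigma(A)$, which we call {\em slits}. By (\ref{eq:disjoint}), the result is a topological disk $R$. Let $\gamma$ be the shortest path distance in $R$. At node $a$, the boundary of $R$ passes alternately through $n_a+1$ corners located at $x_a$, called the {\em entries} of $a$, and through the $n_a$ sensors assigned to $x_a$. For such a sensor put
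\[
g_A(p)=|Ap|-|Ax_a| .
\]
Call $A$ an {\em exit} of $a$ if, for some $y\in\partial C$, it is the only sensor at $a$ that minimizes $g_A(y)$. By Lemma~\ref{lem:abab} and continuity, this minimum is attained by an exit for every $y\in\partial C$.

Exits and entries are called {\em ports}. We draw them on an auxiliary circle in their order along the boundary of $R$, so that the ports of each node are consecutive. A {\em chord} is a pair $(A,q)$, where $A$ is an exit of a node $a$ and $q$ is an entry of a node $b$. It is directed from $a$ to $b$, and its cost is
\[
w(A,q)=\gamma(A,q)-|Ax_a| .
\]
Shortest paths between interleaved pairs of boundary points of $R$ must meet. Hence
\begin{equation}\label{eq:monge}
w(A,q)+w(A',q')\ge w(A,q')+w(A',q)\quad\text{if $(A,q)$ and $(A',q')$ cross.}
\end{equation}
Also, since $A$ owns $x_a$,
\begin{equation}\label{eq:lower}
w(A,q)\ge g_A(x_b)=|Ax_b|-u_A-\varphi(x_a)\ge\varphi(x_b)-\varphi(x_a).
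\end{equation}
The {\em supply} of a multiset of chords at a node is the number that leave it minus the number that enter it. A {\em flow} is a multiset with supply $s_a-s_{a-1}$ at every node $a$. A {\em circulation} has all supplies zero, and by (\ref{eq:lower}) its cost is nonnegative.

\begin{Lem}\label{lem:owned}
If a flow of minimum cost contains a chord from the exit $A$ to node $b$, then $A$ owns $x_b$.
\end{Lem}
\begin{proof}
By (\ref{eq:lower}), every flow costs at least $\sum_a(n_a'-n_a)\varphi(x_a)$, and a flow that attains this bound has the stated property. We construct one. For each sensor $A$ with $\sigma(A)=x_a\ne x_b=\sigma'(A)$, choose an exit $B$ of $a$ with $g_B(x_b)\le g_A(x_b)=\varphi(x_b)-\varphi(x_a)$. Then $B$ owns $x_b$. By (\ref{eq:disjoint}), the segment $Bx_b$ is a path in $R$, and so it gives a chord of cost $\varphi(x_b)-\varphi(x_a)$. These chords form the desired flow.
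\end{proof}

\subsection{Computing a Minimum Cost Flow}

For nodes $a\ne b$ with $n_a\ge1$, the {\em arc} $(a,b)$ is a cheapest chord from $a$ to $b$, and $\Gamma(a,b)$ is its cost. We will repeatedly find an innermost profitable shortcut and settle everything below it. This idea comes from the matching algorithms of Marcotte and Suri \cite{MS} and of Buss and Yianilos \cite{BY}. We need it for nodes with many ports, through which an unknown amount of flow may pass, and so we give a full proof.

An {\em instance} is a subset of the nodes with a label $0$ or $1$ on each of its cyclic gaps. Its flows use only ports of these nodes. The required supply at a node is the label after it minus the label before it. The ports and the costs $w$ are always those defined above. We write $\opt$ for the minimum cost of a flow.

\begin{Lem}\label{lem:normal}
An instance that has a flow has an optimal flow that is {\em normal}: its chords are pairwise disjoint, and their endpoints are alternately exits and entries around the circle.
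\end{Lem}
\begin{proof}
Deleting a circulation does not increase the cost, so optimal flows exist. Take one with the fewest chords, and apply (\ref{eq:monge}) until no chords cross. This terminates, since each application shortens the chords in the drawing. Pull shared endpoints slightly apart, so that the chords become disjoint.

Define a {\em height} along the circle. It equals the label at each gap, and going counterclockwise it rises by one at each exit endpoint and falls by one at each entry endpoint. The height is constant on the circular arcs of each face of the drawing, and it differs by one across each chord.

Suppose that the maximum height is at least $2$, and take a face of that height. It contains no gap. So each of its circular arcs runs from an exit to an entry of the same node, and its bounding chords form a circulation. Deleting them contradicts the choice of the flow. Negative heights are excluded in the same way. Thus all heights are $0$ or $1$, and the endpoints alternate. In particular, no port was shared.
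\end{proof}

The algorithm keeps an instance as a list of nodes from $1$ to $k$, with closing gap labeled $0$. Every other gap, say from $a$ to $b$, has a {\em side arc}. This is the {\em forward} arc $(a,b)$ if the label is $1$, and the {\em backward} arc $(b,a)$ if the label is $0$. Initially the side arcs exist by our requirement on the loads. The forward side arcs form a flow.

Choose potentials $\psi$ such that the {\em reduced cost} $r(a,b)=\Gamma(a,b)+\psi_a-\psi_b$ is zero on every side arc. Reduced costs of chords are defined likewise. A {\em window} is a contiguous part of the list. It is {\em valid} if $r\ge0$ on all arcs between its nodes, a condition that depends only on the window. If the whole list is valid, then the forward side arcs form an optimal flow.

An invalid window is {\em critical} if all its proper subwindows are valid. We have $r(a,b)+r(b,a)\ge0$ whenever both arcs exist. So a critical window has at least three nodes and exactly one negative arc, its {\em cap}, which joins its two ends. To {\em contract} the window, we delete its interior nodes and label the new gap so that the cap is its side arc. We then {\em output} the side arcs of those gaps of the window whose label differs from the new label.

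\begin{Lem}\label{lem:contract}
The arcs output by a contraction, together with an optimal flow of the new instance, form an optimal flow of the old instance.
\end{Lem}
\begin{proof}
Reversing the cyclic order and complementing all labels preserves supplies and side arcs, and the label of the closing gap plays no role below. So we may assume that the cap is $(a,b)$, where $a$ is the first node of the window and $b$ is the last. The new gap then has label $1$. Let $c_1$ and $c_0$ be the total costs of the forward and the backward side arcs of the window. The backward ones are output, and adding them to a flow of the new instance gives the old supplies. It remains to show that $\opt(\mathrm{old})\ge\opt(\mathrm{new})+c_0$.

Let the {\em inner} instance consist of the window, with label $0$ on the gap from $b$ back to $a$. It suffices to prove
\begin{align}
\opt(\mathrm{inner})&\ge\Gamma(a,b)+c_0,\label{eq:inner}\\
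\opt(\mathrm{old})+\Gamma(a,b)&\ge\opt(\mathrm{inner})+\opt(\mathrm{new}).\label{eq:split}
\end{align}

For (\ref{eq:inner}), take a normal optimal flow of the inner instance. Its cost is $c_1$ plus the reduced costs of its chords. Only chords between $a$ and $b$ can have negative reduced cost, and these chords are nested. The endpoints at $a$ that lie between two consecutive ones are paired with each other, so their number is even. Hence consecutive chords between $a$ and $b$ have opposite directions. Each opposite pair has nonnegative total reduced cost, and at most one chord is left unpaired. Since $\psi_b-\psi_a=c_1-c_0$, the flow costs at least $c_1+r(a,b)=\Gamma(a,b)+c_0$.

For (\ref{eq:split}), take a normal optimal flow $f$ of the old instance, with heights $0$ and $1$ as in Lemma~\ref{lem:normal}. Add to it the cap $e=(A_0,q_0)$. If $f$ uses a port of $e$, draw the endpoint of $e$ as a separate copy next to it; (\ref{eq:monge}) still holds for the copies. The {\em inner side} of $e$ runs counterclockwise from $A_0$ to $q_0$. It contains all ports of the interior nodes of the window, and no port of a node outside the window.

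Let $(A_1,q_1),\ldots,(A_p,q_p)$ be the chords of $f$ that cross $e$, in order from $A_0$. The heights of the faces along $e$ alternate, so the exits $A_1,\ldots,A_p$ lie on alternate sides of $e$. For $i=1,\ldots,p$, apply (\ref{eq:monge}) to the crossing chords $(A_{i-1},q_0)$ and $(A_i,q_i)$. At no extra cost, this replaces $e$ and the $p$ chords by
\[
(A_0,q_1),\ (A_1,q_2),\ \ldots,\ (A_{p-1},q_p),\ (A_p,q_0).
\]
Now every chord lies on one side of $e$, and we call it inner or outer accordingly. Let $z\in\{0,1\}$ be the height of $f$ at $A_0$. If $p=0$, we declare $e$ itself to be inner if $z=1$ and outer if $z=0$. If $p\ge1$, the inner endpoint of $(A_1,q_1)$ is reached from $A_0$ at height $z$, so it is the entry $q_1$ exactly when $z=1$. In both cases, the chord at $A_0$ is inner exactly when $z=1$.

Let $s$ be the label of the first gap of the window. The inner chords have supply $(s-z)+z=s$ at $a$, and they have the old supply at each interior node. Since supplies sum to zero, they form a flow of the inner instance. By subtraction, the outer chords form a flow of the new instance. This proves (\ref{eq:split}).
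\end{proof}

\begin{Lem}\label{lem:evals}
A sequence of contractions that makes the list valid can be found with $O(k\log k)$ evaluations of $\Gamma$ and $O(k\log k)$ further time.
\end{Lem}
\begin{proof}
Recursively make both halves of the list valid. Let $W(i,j)$ consist of the last $i$ nodes of the left part and the first $j$ nodes of the right part, or of all nodes of a part that is shorter. By (\ref{eq:monge}), the reduced costs from left to right form a Monge matrix once the order of the columns is reversed. The same holds from right to left. (Nodes without exits give no rows.) The SMAWK algorithm \cite{SMAWK} finds the row minima of an $i\times j$ Monge matrix with $O(i+j)$ evaluations. So we can test $W(i,j)$ for validity, including the computation of its potentials, with $O(i+j)$ evaluations.

Test $W(d,d)$ for $d=1,2,4,\ldots$ until it is invalid or is the whole list. If it is invalid, use binary search to find the least $i$ with $W(i,d)$ invalid, and then the least $j$ with $W(i,j)$ invalid. This window is critical. We contract it, which leaves both parts valid, and start again with $d=1$.

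This round used $O(d\log d)$ evaluations. As $W(d/2,d/2)$ was valid, it deleted $i+j-2\ge d/2$ nodes. So all such rounds in the entire recursion use $O(k\log k)$ evaluations. The last round of a merge finds no invalid window and is linear in the size of its list. These rounds also add up to $O(k\log k)$.
\end{proof}

Once the list is valid, we output its forward side arcs. By Lemma~\ref{lem:contract}, all the output arcs together form a minimum cost flow. We must still check that this flow can be carried out by the sensors.

\begin{Lem}\label{lem:realize}
At most $2k$ arcs are output, and their exits are distinct. Moving the exit of each output arc $(a,b)$ to $x_b$ gives an optimal assignment for the loads $n_a'$.
\end{Lem}
\begin{proof}
The contractions dissect the convex polygon $x_1\cdots x_k$. Every output arc is a side or a diagonal of the dissection, and each is output at most once. This gives the count.

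Color each piece that is cut off with the label of its new gap, and color the final piece (possibly a digon) with $0$. Color the outside of each original side with its original label. An edge is output exactly when the colors on its two sides differ, and it is then directed with color $1$ on its right. So outgoing and incoming arcs alternate around each node.

Suppose that two output arcs $(a,b)$ and $(a,c)$ have the same exit $A$. Between them there is an output arc $(d,a)$, with an exit $B\ne A$, such that $x_a,x_b,x_d,x_c$ are distinct and in cyclic order. By Lemmas~\ref{lem:common} and \ref{lem:owned}, $A$ owns $x_b$ and $x_c$, while $B$ owns $x_d$ and $x_a$. This contradicts Lemma~\ref{lem:abab}. So the moves are well defined and produce the loads $n_a'$. By the same two lemmas the new assignment is tight, and hence optimal.
\end{proof}

\subsection{Evaluating the Arc Costs}

Call a sequence a {\em valley} if $z_j<\max\{z_i,z_l\}$ whenever $i<j<l$. A minimum of a valley can be found by binary search. Indeed, if $z_i\le z_{i+1}$, then all later terms exceed $z_{i+1}$, and otherwise all earlier terms exceed $z_i$.

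\begin{Lem}\label{lem:valley}
Let $a\ne b$ be nodes, and list their ports in boundary order.
\begin{enumerate}
\item[(a)] For each exit $A$ of $a$, the values $w(A,q)$ over the entries $q$ of $b$ form a valley.
\item[(b)] Their minima $G(A)=\min_qw(A,q)$ form a valley over the exits $A$ of $a$.
\end{enumerate}
\end{Lem}
\begin{proof}
(a) Take entries $q_1,q_2,q_3$ in this order. Extend a segment from $x_b$ into the corner $q_2$ until it meets the boundary of $R$. It does not end on a slit of $b$, so it separates $q_1$ from $q_3$. The shortest path from $A$ to one of these two meets the segment. Following the segment from that point gives a strictly shorter path, which ends at $q_2$.

(b) Let $R'$ be $R$ with the slits of $b$ closed up, and let $\gamma'$ be its distance. A path to $x_b$ that reaches a slit of $b$ can simply follow that slit. Hence $G(A)=\gamma'(A,x_b)-|Ax_a|$. Take exits $A_1,A_2,A_3$ in this order, and a point $y\in\partial C$ at which $A_2$ is the only minimizer. For every point $p$ of the segment $A_2y$ and every other sensor $B$ at $a$,
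\[
g_B(p)\ge g_B(y)-|py|>g_{A_2}(y)-|py|=g_{A_2}(p).
\]
On the slit of $B$ we have $g_B(p)=-|px_a|\le g_{A_2}(p)$, so the segment avoids that slit. Therefore its initial part, up to the next boundary point of $R'$, separates $A_1$ from $A_3$ in $R'$. For some $B\in\{A_1,A_3\}$, the shortest path from $B$ to $x_b$ meets this part, say at $p$. Then
\[
G(B)\ge g_B(p)+\gamma'(p,x_b)>g_{A_2}(p)+\gamma'(p,x_b)\ge G(A_2).
\]
\end{proof}

Two nested binary searches thus find $\Gamma(a,b)$, and a chord that attains it, from $O(\log^2(m+1))$ values of $\gamma$. We support these searches with two known data structures.

The first is due to Chiang, Preparata, and Tamassia \cite{CPT}. It maintains a connected planar straight-line map of size $O(n)$ under insertions and deletions of vertices and edges in $O(\log^3n)$ amortized time. It reports the length of the shortest path between two points within a face in $O(\log^3n)$ time. Our map consists of the slits and of a convex polygon circumscribed about $C$, on whose boundary all possible nodes are vertices. Shortest paths between ports bend only at sensors, so they are the same in this map as in $R$. An entry is specified as a point infinitesimally inside its corner.

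Second, each node keeps its sensors in a balanced tree in angular order, which gives access to its entries. For two sensors at $a$, the function $g_A-g_B$ vanishes at $x_a$. By general position and Lemma~\ref{lem:abab}, it changes sign there and at exactly one other point of $\partial C$. So the functions $g_A$ are pseudolines on $\partial C\setminus\{x_a\}$, and the angular order is their order just after $x_a$. A crossing of two of them solves an equation of bounded degree. The exits are the pseudolines that contribute an edge to the lower envelope. We maintain this envelope by the method of Overmars and van Leeuwen \cite{OvL} (see \cite{ACHM} for pseudolines). The envelopes of the two children of a tree node cross once, and nested binary search finds the crossing in $O(\log^2n)$ time. So an update takes $O(\log^3n)$ time, and the exit of a given rank is found in $O(\log n)$ time.

Both structures can be built by $O(n)$ insertions. By Lemmas~\ref{lem:evals} and \ref{lem:realize}, a shift needs $O(k\log k)$ evaluations, each taking $O(\log^3n\,\log^2(m+1))$ time, and it moves at most $2k$ sensors. We delete all their old slits before inserting the new ones, so the map stays planar. This proves Lemma~\ref{lem:shift}, and Section~\ref{sec:overview} gives the following result.

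\begin{Theo}\label{theo:fixed}
Given $n$ distinct points on a circle and $n$ distinct points inside it, such that none of the former is collinear with two of the latter, a minimum weight Euclidean perfect matching between the two sets can be computed in $O(n\log^7n)$ time.
\end{Theo}

\section{The General Version of the Min-sum Problem}\label{sec:general}

We first compute matchings for all rotations, and then minimize over the rotation.

\subsection{Matchings for All Rotations}

A {\em schedule} on an interval $T$ divides $T$ into $O(n)$ closed subintervals and gives each of them a matching of the sensors to the indices $j$, with $O(n)$ changes of partner in total. It is stored as the first matching and the list of changes.

\begin{Lem}\label{lem:schedule}
Let the sensors be distinct interior points with rational coordinates. Let $T$ have positive rational endpoints and length less than $\ell$, and let $0<\delta<1/2$. In $O(n\log^7n+n\log^4n\,\log(1/\delta))$ time we can compute a schedule on $T$ whose cost at every $t$ is at most $\Delta(t)+2n\delta$.
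\end{Lem}
\begin{proof}
We only compute matchings at positive rational angles $t$. For these, $P_j(t)$ is transcendental by Lindemann's theorem, whereas a line through two sensors meets $\partial C$ in algebraic points. So general position holds.

Compute optimal matchings at the ends of $T$ by Theorem~\ref{theo:fixed}, and bisect recursively. An interval $[t',t'']$ stores the set $J=J[t',t'']$ and the restrictions of its two matchings to $J$. We stop if $J$ is empty or $t''-t'\le\delta$. Otherwise let $t$ be the midpoint. By Lemma~\ref{lem:persist}, an optimal matching at $t$ is obtained by optimally rematching the $|J|$ sensors of $J$ to the points $P_j(t)$, $j\in J$. We already have an optimal matching of these sensors to the points $P_j(t')$, $j\in J$, and the two sets of points alternate around the circle. So one shift with $2|J|$ nodes and loads at most $1$ suffices. Building the data structures for these sensors alone and performing the shift takes $O(|J|\log^4n)$ time. By Lemma~\ref{lem:persist}, each of the $O(\log(1/\delta))$ levels of the recursion takes $O(n\log^4n)$ time.

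On each final interval we use the matching of its left end. By Lemma~\ref{lem:persist} again, there are at most $4n$ changes, and we merge neighboring intervals that have the same matching. If $J$ is empty, the matching is optimal throughout the interval. Otherwise the interval has length at most $\delta$, and both $\Delta$ and the cost of a fixed matching are $n$-Lipschitz in $t$.
\end{proof}

\subsection{Finding the Best Rotation}

The cost of a fixed matching need not be convex in $t$, so we minimize it through polynomial approximations.

\begin{Lem}\label{lem:numeric}
Suppose that a schedule on an interval $T$ of length at most $\min\{\lambda,2\}$ uses only distances of at most $\lambda$, and let $0<\eta<1$. Then one of its subintervals and an angle in it, with cost within $\eta\lambda$ of the minimum over the schedule, can be found in $O(n\log^4(n/\eta))$ time.
\end{Lem}
\begin{proof}
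Rotate the plane so that $T$ is centered at $0$. Put $\kappa=\eta/(4n)$ and $D=\lceil\log_2(1/\kappa)\rceil$. The schedule consists of $O(n)$ pairs $(A,j)$, each used on an interval. The squared distance $Q(t)=|AP_j(t)|^2$ has the form $\alpha_0+\alpha_1\cos t+\alpha_2\sin t$. Cut the interval of the pair wherever $Q$ crosses one of the values $\lambda^22^{-i}$, $1\le i\le2D$. This makes $O(D)$ parts.

On a part with $Q\le\lambda^22^{-2D}$, replace $\sqrt Q$ by $0$. On any other part we have $c/2\le Q\le c$ for some $c\le\lambda^2$. There we expand $\sqrt Q=\sqrt c\,\sqrt{1-(1-Q/c)}$ in powers of $1-Q/c$ up to degree $D$. In both cases we get a trigonometric polynomial of degree at most $D$, with error at most $2^{-D}\lambda\le\kappa\lambda$.

Sweep $T$ while maintaining the coefficients of the sum of the $n$ current polynomials. This yields $O(nD)$ intervals, each with one trigonometric polynomial $p$. After the substitution $\tau=\tan(t/2)$, a Sturm sequence decides in $O(D^2)$ time whether $p\le v$ somewhere in a given subinterval. With $O(D)$ tests, bisection on $v$ finds a value $v$ with $\min p\le v\le\min p+\kappa\lambda$. With $O(D)$ more tests, bisection on $t$ finds a subinterval of length at most $\kappa\lambda$ in which $p\le v$ somewhere. We return a point of the subinterval with the least $v$. Since the true cost is $n$-Lipschitz there, the total error is at most $(3n+1)\kappa\lambda\le\eta\lambda$. The time is $O(nD^4)$.
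\end{proof}

\begin{Theo}\label{theo:main}
For any $n$ sensors in $C$ and any $0<\epsilon\le1/2$, a solution of the min-sum problem with cost at most $\Delta_C+\epsilon\min\{1,\Delta_C\}$ can be computed deterministically in $O(n\log^7n+n\log^4(1/\epsilon))$ time.
\end{Theo}
\begin{proof}
We first achieve additive error $\epsilon'=\epsilon/(2n)$. Let $\delta=\epsilon'/(8n)$, and let $\rho$ be a power of two in $(\delta/16,\delta/8]$. Scale the sensors by $1-\delta/2$, round their coordinates to multiples of $\rho$ by binary search, and move the $i$-th sensor horizontally by $i\rho/n$, $0\le i<n$. The sensors are now distinct, rational, and interior. Each has moved by less than $\delta$, so the cost of any solution has changed by at most $n\delta$.

The interval $[1/n,8/n]$ covers a period of $\Delta$, and each of its halves is shorter than both $\ell$ and $2$. Apply Lemma~\ref{lem:schedule} to each half, and then Lemma~\ref{lem:numeric} with $\lambda=2$ and $\eta=\epsilon'/4$. For the original sensors, the better of the two solutions has error at most $4n\delta+\epsilon'/2=\epsilon'$. If its cost exceeds $1/n$, then $\Delta_C\ge1/(2n)$, and we are done.

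Otherwise, let $y_A$ be the goal of $A$ in this solution, and let $y_A^*$ be its goal in an optimal one. Then $\sum_A|y_A^*/y_A-1|\le2/n$. Any two of the ratios $y_A^*/y_A$ differ by a factor that is an $n$-th root of unity, and distinct $n$-th roots of unity are at least $4/n$ apart. So all the ratios are equal, and the optimal solution is a rotation of ours.

Rotate our solution so that one chosen sensor goes to its nearest point of $\partial C$, and let $\Lambda$ be the resulting cost. The goal of that sensor is within $2\Delta_C$ of its optimal goal, and therefore so is the goal of every sensor. Hence $\Delta_C\le\Lambda\le(2n+1)\Delta_C$, and the remaining angle to the optimum is at most $\pi\min\{\Lambda,1\}$ in absolute value. If $\Lambda=0$, we are done. If not, all distances in this range of angles are at most $5\Lambda$. Apply Lemma~\ref{lem:numeric} to each quarter of the range, with the original sensors, this one matching, $\lambda=5\Lambda$, and $\eta=\epsilon/(10n+5)$. The error is at most $\epsilon\Delta_C$, and here $\Delta_C\le1$.

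With $L=\log(n/\epsilon)$, the total time is $O(n\log^7n+nL\log^4n+nL^4)$. The middle term is dominated by the first if $L\le\log^3n$, and by the last otherwise.
\end{proof}

The tractability of the problem does not depend on exact real arithmetic. The next theorem is proved in Appendix~\ref{app:bit}.

\begin{Theo}\label{theo:bit}
For sensors with rational coordinates, a rational angle $t$ and a matching to $P(t)$ of cost at most $\Delta_C+\epsilon$ can be computed by a Turing machine in time polynomial in the input length and $\log(1/\epsilon)$.
\end{Theo}

\section{The Boundary Case}\label{sec:boundary}

Let the sensors be distinct points of $\partial C$. Like the $O(n^2)$ time algorithm of \cite{CTWW}, we use two known facts. Some optimal solution leaves one sensor in place \cite{TW}. A minimum weight Euclidean matching between two sets of points on a circle can be found in linear time once the points are sorted \cite{BY}.

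By the first fact, there are at most $n$ candidate angles in $[0,\ell)$. Sort them, and compute optimal matchings for the first and the last. Then recurse as in Lemma~\ref{lem:schedule}, but split each interval at its median candidate, and stop when $J$ is empty or no candidate lies strictly inside. Each subproblem inherits its sensors and its indices in sorted order, so the second fact solves it in $O(|J|)$ time. Lemma~\ref{lem:persist} allows sensors on $\partial C$, and hence each of the $O(\log n)$ levels takes $O(n)$ time. We obtain optimal matchings for all candidates, with at most $4n$ changes in total.

The distance from the sensor $e^{\mathrm{i}\theta}$ to $P_j(t)$ is $2\,|\sin((t+j\ell-\theta)/2)|$, and this sine changes sign at most once for $t\in[0,\ell)$. So the cost has the form $\alpha\cos(t/2)+\beta\sin(t/2)$, where the coefficients undergo $O(n)$ updates of constant time each. One sweep evaluates all candidates.

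\begin{Theo}\label{theo:boundary}
For $n$ distinct sensors on $\partial C$, the min-sum problem can be solved exactly in $O(n\log n)$ time.
\end{Theo}

\appendix
\section*{Appendix}

\section{The Proof of Theorem \ref{theo:bit}}\label{app:bit}

Assume $\epsilon\le1$ and put $\beta=\epsilon/5$. Move each sensor within $C$ by at most $\beta/n$ so that the sensors are distinct. This adds at most $2\beta$ to the final error. For weights $u$, let
\[
H_u(t)=\sum_Au_A+\sum_{j=0}^{n-1}\varphi_u(P_j(t)).
\]
By (\ref{eq:dual}), $H_u\le\Delta$. The mean of $H_u$ over a period is the function $F(u)$ of (\ref{eq:F}). By Theorem~\ref{theo:structure}(a), $H_u=\Delta$ for balanced weights. So $\max F$ is the mean of $\Delta$. This maximum is attained in $[-2,0]^n$, since balanced weights leave no cell empty.

For rational $u$, we can compute $F(u)$ and minimize $H_u$ with error $2^{-b}$ in time polynomial in $b$ and the length of the data. Indeed, by Lemma~\ref{lem:abab} the envelope $\varphi_u$ has $O(n^2)$ pieces. Their endpoints are algebraic points of bounded degree, so the envelope can be constructed in polynomial time. On each piece, $\varphi_u$ is a distance minus a constant. The expansion in the proof of Lemma~\ref{lem:numeric} replaces it by polynomially many trigonometric polynomials of degree $O(b+\log n)$. The logarithms of their coefficient sizes are polynomially bounded from above. Hence rounding all coefficients and endpoints to polynomially many bits changes the values by as little as we need. We then obtain $F(u)$ by termwise integration. We minimize $H_u$ as in Lemma~\ref{lem:numeric}, with Sturm sequences of rational polynomials in $\tan(t/2)$ for $|t|\le\ell/2$.

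The function $F$ is concave and Lipschitz. The ellipsoid method maximizes such a function over a box, given approximate evaluations, in time polynomial in the dimension and the number of bits of accuracy \cite[Section 4.3]{GLS}. So we can find a rational $u$ with
\[
F(u)>\max F-\beta^2/(8\pi).
\]
The function $\Delta-H_u$ is nonnegative, $\ell$-periodic, and $2n$-Lipschitz, and its mean is less than $\beta^2/(8\pi)$. If it reached $\beta$, then it would be at least $\beta/2$ on an interval of length $\beta/(2n)$, and its mean would be at least $\beta^2/(8\pi)$. Therefore $\Delta-H_u<\beta$ everywhere.

Now find a rational $t$ with $H_u(t)\le\min H_u+\beta$. Then $\Delta(t)\le\min\Delta+2\beta$. Finally, compute the distances to the vertices of $P(t)$ with error at most $\beta/(2n)$ and run the Hungarian algorithm, which loses at most another $\beta$. The total error is at most $5\beta=\epsilon$. \hfill$\Box$

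\end{document}
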